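\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\dv}{{\rm div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Rigidity of the first eigenvalue]{Rigidity of the first eigenvalue of four-dimensional shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first eigenvalue of the drifted Laplacian on a complete gradient shrinking Ricci soliton is at least $\frac12$, with equality exactly when the soliton splits off a line. We prove that in dimension four this value is isolated: there is a universal $\delta>0$ such that no soliton has an eigenvalue in $(\frac12,\frac12+\delta]$. No bound on the entropy, the volume, the curvature or the topology is assumed. Hence almost splitting implies splitting, for any number of Euclidean directions, and the split solitons form a rigid class even under collapsing. The proof combines an identity for the Hessian of an eigenfunction with the Gauss--Bonnet formula on the fibers of a map to the plane.
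\end{abstract}

\maketitle

\section{introduction}

A connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ is called a gradient shrinking Ricci soliton if
\begin{align}\label{soliton}
\Ric+\nabla^2f=\frac12g.
\end{align}
These spaces model the finite time singularities of the Ricci flow, see \cite{Ha95}. The complete ones are classified in dimensions two and three \cite{Ha95,NW08,CCZ08,Na10}. Dimension four is the first in which no classification is known.

The natural measure and the natural Laplacian of a soliton are
\begin{align}
d\mu:=e^{-f}d\Vol_g,\qquad \Delta_fu:=\Delta u-\langle\nabla f,\nabla u\rangle .
\end{align}
If $M$ is complete, the drifted Laplacian $\Delta_f$ has discrete spectrum on $L^2(\mu)$. We list the eigenvalues of $-\Delta_f$ with multiplicity as $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$.

For closed manifolds with $\Ric\ge(n-1)g$, the Lichnerowicz--Obata theorem gives a sharp lower bound for the first eigenvalue, attained only by the round sphere. Petersen \cite{Pe99} and Aubry \cite{Au05} proved the corresponding almost rigidity theorems. The counterpart of the Lichnerowicz--Obata theorem for solitons is the bound $\lambda_1\ge\frac12$, together with the fact that $\lambda_k=\frac12$ if and only if the soliton \emph{splits off $\R^k$}, that is,
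\[
(M,g,f)=\Big(N\times\R^k,\ g_N+g_{\rm Euc},\ f_N+\tfrac14|x|^2\Big)
\]
for a soliton $(N,g_N,f_N)$. See \cite{BE85,HN14,CZ17}.

It is natural to ask whether $\lambda_k\le\frac12+\delta$ already forces this splitting. C.~Li, H.~Zhang and X.~Zhang \cite{LZZ24} proved that it does for $k=n$, with $\delta=\delta(n)$. For $k=n-1$ and $k=n-2$ they proved it with $\delta$ depending also on a lower bound for the volume of a unit ball. For general $k$ they obtained closeness to a product in the Gromov--Hausdorff sense. Y.~Li and W.~Zhang \cite[Corollary 5.8]{LZ23} treated $k=n-3$, with $\delta$ depending on a lower bound for Perelman's entropy. The results for $k<n$ are proved by passing to a smooth limit and applying the rigidity of cylinders, which is due to Colding--Minicozzi \cite{CM25}, Li--Wang \cite{LW24} and Li--Zhang \cite{LZ23}; see also \cite{BL26}. This approach needs non-collapsing.

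We answer the question in dimension four, for every $k$ and with no additional hypothesis. Our main result is the following gap theorem.

\begin{theorem}\label{main}
There is a universal constant $\delta>0$ such that, on every complete four-dimensional gradient shrinking Ricci soliton, $-\Delta_f$ has no eigenvalue in $(\frac12,\frac12+\delta]$. In particular, such a soliton either splits off a line or satisfies $\lambda_1>\frac12+\delta$.
\end{theorem}

\begin{remark}
The new content is that $\delta$ does not depend on a non-collapsing constant. Four-dimensional solitons do collapse, the simplest examples being $\Sp^3/\Gamma\times\R$ with $|\Gamma|\to\infty$. The Einstein metrics recently constructed by Ozuch \cite{Oz26} and Li--Sun \cite{LS26} show that they can collapse with unbounded curvature and unbounded second Betti number. So neither the compactness theorem of \cite{HM15} nor the theory of collapse with bounded Euler characteristic \cite{CT06} is available.
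\end{remark}

\begin{remark}
The proof is by contradiction and does not give a value of $\delta$. The round $\Sp^4$ shows that $\delta<\frac16$. We make no claim in dimensions $n\ge5$; see Remark \ref{higher}.
\end{remark}

Theorem \ref{main} yields a classification for each index $k$.

\begin{theorem}\label{classification}
Let $(M^4,g,f)$ be a complete gradient shrinking Ricci soliton and let $\delta$ be as above. If $\lambda_k\le\frac12+\delta$, then $M$ splits off $\R^k$. More precisely:
\begin{enumerate}
\item if $\lambda_1\le\frac12+\delta$, then $M=N\times\R$, where $N$ is $\R^3$ or a finite quotient of the round $\Sp^3$ or of $\Sp^2\times\R$;
\item if $\lambda_2\le\frac12+\delta$, then $M$ is $\R^4$, $\Sp^2\times\R^2$ or $\mathbb{RP}^2\times\R^2$;
\item if $\lambda_3\le\frac12+\delta$, then $M$ is the Gaussian soliton $\R^4$.
\end{enumerate}
\end{theorem}

It also yields a version of the rigidity of cylinders in which the model may be singular and of lower dimension. By the Gaussian line we mean $\R$ with the measure $(4\pi)^{-1/2}e^{-s^2/4}ds$.

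\begin{theorem}\label{mGH}
Let $(M_i^4,g_i,f_i)$ be complete gradient shrinking Ricci solitons, and let $p_i$ be a minimum point of $f_i$. Suppose that $(M_i,g_i,\mu_i/\mu_i(M_i),p_i)$ converges in the pointed measured Gromov--Hausdorff sense to the product of some metric measure space with the Gaussian line. Then $M_i$ splits off a line for all large $i$.
\end{theorem}

We outline the proof of Theorem \ref{main}. Normalize $f$ by $R+|\nabla f|^2=f$, where $R$ is the scalar curvature, and let $u$ be an eigenfunction with eigenvalue $\frac12+\epsilon$, where $\epsilon>0$ is small. An exact identity shows that the mean of $f$ with respect to $|\nabla^2u|^2d\mu$ is at most $1+5\sqrt\epsilon$. This quickly settles the non-collapsed case.

In the collapsed case we prove that $\min f\ge\frac32-o(1)$, which contradicts the identity. We replace $u$ by a $\Delta_f$-harmonic function $U$ and study the fibers of $(U,f)$, which are closed surfaces. The Gauss--Bonnet formula shows that $\min f\ge\frac32-o(1)$ unless the number of spheres in the fibers, integrated over the plane, is at least a fixed multiple of $\mu(M)$. We then show that this integral is $o(\mu(M))$. The comparison has to be made at this precision because $\mu(M)$ itself tends to zero.

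Several ideas come from earlier work. The identity for $\nabla^2u$ is in the spirit of the Pohozaev identity of Giga--Kohn \cite{GK85}, and it takes the place of the second order obstruction in \cite{CM25}. Combining the Bochner and Gauss--Bonnet formulas on level sets is the method of Stern \cite{St22} in dimension three. The use of the Laplacian of a Jacobian to control exceptional fibers comes from the slicing theorem of Cheeger--Naber \cite{CN15}. Counting components of fibers by Taylor approximation is Yomdin's method \cite{Yom85,YC04}.

\textbf{Organization:} Section 2 collects known results. Section 3 contains the identity for eigenfunctions and the construction of $U$. In Section 4 we apply the Gauss--Bonnet formula to the fibers, and in Section 5 we count their spherical components. The three theorems are proved in Section 6.

\section{preliminary results}

From now on, a \emph{soliton} is a complete four-dimensional solution of \eqref{soliton}, unless another dimension is specified. After adding a constant to $f$, we have by \cite{Ha95,Ch09}
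\begin{align}\label{basic}
R+|\nabla f|^2=f,\qquad R\ge0,\qquad \Delta_ff=2-f.
\end{align}
By \cite{CZ10,HM11}, the volume growth is at most Euclidean, and for a minimum point $p$ of $f$ and a universal constant $C$,
\begin{align}\label{growth}
\tfrac14(d(x,p)-C)_+^2\le f(x)\le\tfrac14(d(x,p)+C)^2.
\end{align}
We write
\[
m:=\mu/\mu(M),\qquad D_T:=\{f\le T\}.
\]
Then $D_T$ is compact and $\int f\,dm=2$. By \eqref{basic}, if $\chi\in C_c^\infty(\R)$, then $|\nabla\chi(f)|$ and $|\Delta_f\chi(f)|$ are bounded independently of the soliton. We use these functions as cutoffs.

On tensors, $\Delta_f$ denotes the rough drifted Laplacian. Every smooth function $\phi$ satisfies the commutation formulas (see \cite{CM25})
\begin{align}\label{comm}
\Delta_f\,d\phi=d\big(\Delta_f\phi+\tfrac12\phi\big),\qquad (\Delta_f+2\Rm)\nabla^2\phi=\nabla^2(\Delta_f\phi+\phi),
\end{align}
where $\Rm(h)_{ij}=R_{ikjl}h_{kl}$, so that $\Rm(g)=\Ric$. The bound $\lambda_1\ge\frac12$ reads
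\begin{align}\label{poincare}
{\rm Var}_m(\phi)\le2\int|\nabla\phi|^2dm.
\end{align}
If $u\in L^2(m)$ and $\Delta_fu=-\lambda u$, the integrated Bochner formula \cite{CZ17} gives
\begin{align}\label{hess}
\int|\nabla^2u|^2dm=\Big(\lambda-\frac12\Big)\int|\nabla u|^2dm.
\end{align}
Taking $u=f-2$ we get
\begin{align}\label{ricci}
\int|\nabla^2f|^2dm\le1,\qquad\int|\Ric|^2dm\le4.
\end{align}

We use Kato's inequality in the following form. For a smooth tensor $Z$, on $\{Z\ne0\}$ we have
\begin{align}\label{kato}
\Delta_f|Z|=|Z|\Big|\nabla\frac Z{|Z|}\Big|^2+\Big\langle\Delta_fZ,\frac Z{|Z|}\Big\rangle.
\end{align}
The right side, extended by zero, is locally integrable, and the distribution $\Delta_f|Z|$ is a Radon measure bounded below by it. To see this, apply Fatou's lemma to $\Delta_f(|Z|^2+s^2)^{1/2}$ as $s\to0$.

The next lemma follows in the standard way from the volume comparison of \cite{WW09} and the segment inequality; see \cite[Section 2]{LZZ24}. The lower bound for $m$ uses $m(D_4)\ge\frac12$. Averages are taken with respect to $\Vol$.

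\begin{lemma}[Volume comparison, Poincar\'e and mean value inequalities]\label{local}
For every $T$ there is $C=C(T)$ such that, for $x\in D_T$ and $0<r\le s\le1$:
\begin{enumerate}
\item $s^{-4}\Vol(B_s(x))\le Cr^{-4}\Vol(B_r(x))$ and $m(B_r(x))\ge r^4/C$;
\item $\fint_{B_r(x)}|\phi-\fint_{B_r(x)}\phi|^2\le Cr^2\fint_{B_r(x)}|\nabla\phi|^2$;
\item if $\phi\ge0$ and $\Delta_f\phi\ge-\phi$ weakly on $B_r(x)$, then $\sup_{B_{r/2}(x)}\phi\le C\fint_{B_r(x)}\phi$.
\end{enumerate}
In particular, $\mu(M)$ has a universal upper bound.
\end{lemma}

Let $r_M(y)$ be the supremum of all $r\le1$ such that $|\Rm|\le r^{-2}$ and ${\rm inj}\ge r$ on $B_r(y)$. This function is $1$-Lipschitz. For $y\in D_T$, elliptic regularity bounds all derivatives of the metric and of $df$ on $B_{r_M(y)/2}(y)$, in normal coordinates and after rescaling to unit size.

\begin{lemma}[Non-collapsed balls]\label{CN}
Let $T,\kappa>0$. Consider balls $B_\rho(x)$ in solitons with $x\in D_T$, $\rho\le1$ and $\Vol(B_\rho(x))\ge\kappa\rho^4$.
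\begin{enumerate}
\item We have $\int_{B_{2\rho}(x)}r_M^{-2}\,d\Vol\le C(T,\kappa)\rho^2$.
\item For a sequence of such balls with $\rho_i\to0$, a subsequence of $(M_i,\rho_i^{-2}g_i,x_i)$ converges to a complete Ricci-flat orbifold with isolated singularities. The convergence is smooth away from the singular points.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite{Zh10,HM15}, put $\hat g=e^{-f}g$. Then
\begin{align}\label{conformal}
\Ric_{\hat g}=\tfrac12df\otimes df+\tfrac12(3-f)e^f\hat g,\qquad\Delta_{\hat g}f=e^f(2-f).
\end{align}
So on each sublevel set of $f$, the metric $\hat g$ is uniformly equivalent to $g$ and has bounded Ricci curvature. Cheeger and Naber \cite{CN15} proved that non-collapsed four-dimensional balls with bounded Ricci curvature have bounded curvature in $L^2$. Hence $\int_{B_{4\rho}(x)}|\Rm_{\hat g}|^2\le C(T,\kappa)$.

Let $y\in B_{2\rho}(x)$ and $s\le\rho$. By Anderson's $\epsilon$-regularity theorem \cite{An90}, if $\int_{B_s(y)}|\Rm_{\hat g}|^2$ is smaller than a constant depending on $T$ and $\kappa$, then the harmonic radius of $\hat g$ at $y$ is at least a definite multiple of $s$. Since \eqref{conformal} is elliptic in harmonic coordinates, we then have $r_M(y)\ge cs$, with $c=c(T,\kappa)>0$. Therefore $\{r_M<cs\}\cap B_{2\rho}(x)$ is covered by boundedly many balls of radius $2s$, and has volume at most $Cs^4$. This gives (1).

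The same estimates hold on $B_{L\rho_i}(x_i)$ for each fixed $L$. So (2) is the orbifold compactness theorem \cite{An90,BKN89}.
\end{proof}

A \emph{singular} point is a point with nontrivial local group. At all other points the convergence is smooth, by the volume $\epsilon$-regularity theorem of \cite{An90}. The local group of an isolated singularity acts freely on $\Sp^3$. Hence a nonzero parallel vector field cannot exist on a punctured neighborhood of a singular point.

In the non-collapsed case we will also use the following results.

\begin{lemma}[\cite{HM15}, \cite{Yo09}, \cite{CCZ08}]\label{global}
\leavevmode
\begin{enumerate}
\item A sequence of solitons with $\inf_i\mu_i(M_i)>0$, based at minimum points of $f_i$, subconverges to a complete orbifold soliton with isolated singularities, smoothly away from the singular points.
\item There is $\epsilon_0>0$ such that a soliton with $\mu(M)>(4\pi)^2-\epsilon_0$ is Gaussian.
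\item A complete three-dimensional soliton is the Gaussian $\R^3$ or a finite quotient of the round $\Sp^3$ or of $\Sp^2\times\R$.
\end{enumerate}
\end{lemma}

\section{estimate of eigenfunctions}

Our first estimate locates the Hessian of an eigenfunction whose eigenvalue is slightly larger than $\frac12$.

\begin{proposition}\label{virial}
Let $u$ be an eigenfunction with eigenvalue $\lambda=\frac12+\epsilon$, where $0<\epsilon\le\frac12$, normalized by $\int|\nabla u|^2dm=1$. Then $\int|\nabla^2u|^2dm=\epsilon$ and
\begin{align}\label{virialineq}
\int f|\nabla^2u|^2dm\le(1+5\sqrt\epsilon)\,\epsilon.
\end{align}
In particular, $\min f\le1+5\sqrt\epsilon$.
\end{proposition}

\begin{proof}
The first statement is \eqref{hess}. Put $\varphi=f-2$, so that $\Delta_f\varphi=-\varphi$. For $\phi\in C_c^\infty(M)$,
\[
\int\varphi\phi^2dm=2\int\phi\langle\nabla f,\nabla\phi\rangle dm\le\frac12\int f\phi^2dm+2\int|\nabla\phi|^2dm.
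\]
Hence $\int f\phi^2dm\le4\int(\phi^2+|\nabla\phi|^2)dm$ for all $\phi\in W^{1,2}(m)$. It follows that $fu^2$ and $f|\nabla u|^2$ are integrable.

Let $\chi_L=\chi(f/L)$, where $\chi$ is nonincreasing, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $L\ge1$, \eqref{basic} gives $|\Delta_f(\varphi\chi_L)+\varphi\chi_L|\le Cf\,1_{\{f\ge L\}}$. So for $\phi=u^2$ and for $\phi=|\nabla u|^2$,
\[
\lim_{L\to\infty}\int\varphi\chi_L\,\Delta_f\phi\,dm=-\int\varphi\phi\,dm.
\]
We apply this to
\[
\Delta_fu^2=2|\nabla u|^2-2\lambda u^2,\qquad\Delta_f|\nabla u|^2=2|\nabla^2u|^2-2\epsilon|\nabla u|^2.
\]
Write $I_j=\int\varphi|\nabla^ju|^2dm$. By monotone convergence $I_2$ is finite, and we obtain $-I_0=2I_1-2\lambda I_0$ and $-I_1=2I_2-2\epsilon I_1$. Thus $I_1=\epsilon I_0$ and
\begin{align}\label{identity}
\int(f-2)|\nabla^2u|^2dm=-\epsilon\Big(\frac12-\epsilon\Big)\int(f-2)u^2dm.
\end{align}
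Since $\langle\nabla f,\nabla u\rangle=\Delta u+\lambda u$, $\int u^2dm=1/\lambda\le2$ and $|\Delta u|\le2|\nabla^2u|$, we have
\[
I_0=2\int u\langle\nabla f,\nabla u\rangle dm=2+2\int u\,\Delta u\,dm\ge2-4\sqrt{2\epsilon}.
\]
Then \eqref{identity} gives $\int f|\nabla^2u|^2dm\le\epsilon(1+2\epsilon+2\sqrt{2\epsilon})$, which implies \eqref{virialineq}.
\end{proof}

\begin{remark}\label{higher}
In dimension $n$ the same proof gives $\min f\le\frac n2-1+C(n)\sqrt\epsilon$. On $\Sp^3/\Gamma\times\R^{n-3}$ one has $\min f=\frac32$. So the contradiction we are aiming for disappears when $n\ge5$.
\end{remark}

\subsection*{Standing assumptions}
From here to the end of Section 5, $(M_i,g_i,f_i)$ is a sequence of oriented solitons, and $u_i$ is an eigenfunction on $M_i$ with
\begin{align}\label{sequence}
\Delta_{f_i}u_i=-\big(\tfrac12+\epsilon_i\big)u_i,\qquad\int|\nabla u_i|^2dm_i=1,\qquad 0<\epsilon_i<\tfrac12,\qquad\epsilon_i\to0.
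\end{align}
We usually drop the index $i$. The word ``bounded'' means bounded uniformly in $i$. Constants $C$ are independent of $i$, but may depend on a fixed level $T$ and on fixed test functions. For functions or tensors we write
\[
P\simeq P'\ \text{ on }D_T\qquad\text{if}\qquad\int_{D_T}|P-P'|\,dm\to0\ \text{ as }i\to\infty.
\]
If $P$ and $P'$ are bounded, then $P-P'\to0$ also in $L^2(D_T,m)$. In that case the relation may be multiplied by any quantity that is bounded in $L^2(D_T,m)$, such as $\nabla^2f$.

We set
\[
v:=f-\tfrac14u^2,\qquad w:=|\nabla v|.
\]
On a product $N\times\R$, with $u$ the coordinate of $\R$, the function $v$ would be the potential of $N$.

\begin{lemma}\label{almost}
For every $T$, the quantities $u,\nabla u,v,w$ are bounded on $D_T$, and the following hold on $D_T$:
\begin{enumerate}
\item $|\nabla u|\simeq1$, $\ \langle\nabla f,\nabla u\rangle\simeq\frac12u$, $\ \Ric(\nabla u)\simeq0$;
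\item $\langle\nabla u,\nabla v\rangle\simeq0$, $\ \nabla^2v(\nabla u)\simeq0$, $\ \Delta_fv\simeq\frac32-v$, $\ R+w^2\simeq v$.
\end{enumerate}
Moreover, $\liminf_{i\to\infty}m(M\setminus D_T)>0$.
\end{lemma}

\begin{proof}
The bounds follow from Lemma \ref{local}(1) and (3), applied to $|u|$ and $|\nabla u|$. By \eqref{poincare} and \eqref{hess}, ${\rm Var}_m(|\nabla u|)\le2\epsilon$. So $|\nabla u|\to1$ in $L^2(m)$.

Let $\lambda=\frac12+\epsilon$ and $q=\Delta u=\langle\nabla f,\nabla u\rangle-\lambda u$. This function is bounded on each $D_T$ and tends to $0$ in $L^2(m)$. This gives the second relation in (1). The trace of \eqref{comm} is
\[
\Delta_fq=(1-\lambda)q-2\langle\Ric,\nabla^2u\rangle,
\]
which tends to $0$ in $L^1(m)$ by \eqref{ricci}. Hence, for a cutoff $\chi=\chi(f)$,
\[
\int\chi|\nabla q|^2dm=\int\big(\tfrac12q^2\Delta_f\chi-\chi q\,\Delta_fq\big)dm\to0.
\]
Since $\nabla q=-\Ric(\nabla u)-\epsilon\nabla u+\nabla^2u(\nabla f)$, this proves (1).

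Part (2) follows from (1), \eqref{basic} and the formulas
\begin{gather*}
\nabla v=\nabla f-\tfrac12u\nabla u,\qquad\nabla^2v=\nabla^2f-\tfrac12du\otimes du-\tfrac12u\nabla^2u,\\
\Delta_fv=2-f-\tfrac12|\nabla u|^2+\tfrac\lambda2u^2.
\end{gather*}

Finally, $\int\vartheta'(u)|\nabla u|^2dm=\lambda\int u\vartheta(u)\,dm$ for $\vartheta\in C_c^\infty(\R)$. The measures $u_*m$ are tight, and every limit of them annihilates $\vartheta'(s)-\frac s2\vartheta(s)$. So they converge to $(4\pi)^{-1/2}e^{-s^2/4}ds$. As $u$ is bounded on $D_T$, the last statement follows.
\end{proof}

We need to control the direction of the gradient also where the gradient is small. For this purpose we replace $u$ by a $\Delta_f$-harmonic function. Let $\zeta(s)=\int_0^se^{t^2/4}dt$.

\begin{lemma}\label{harmonic}
Fix $T$. For large $i$ there is a smooth function $U$ on $\{f<T+4\}$ with $\Delta_fU=0$ and the following properties. Put
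\[
a=|\nabla U|,\qquad\n=\nabla U/a,\qquad\bar u=\zeta^{-1}(U),
\]
where $\n$ and $\nabla\n$ are set equal to $0$ on $\{a=0\}$. Then, on $D_{T+2}$:
\begin{enumerate}
\item $U$ and $a$ are bounded, and $\nabla^2U$ is bounded in $L^2(m)$;
\item $\bar u\simeq u$, $\ \nabla\bar u\simeq\nabla u\simeq\n$, and $\Delta_f\bar u=-\frac12\bar u|\nabla\bar u|^2$;
\item $a|\nabla\n|^2\simeq0$;
\item $|\nabla^2U|\le Ca(1+|\nabla\n|)$ on $\{a>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega=\{f<T+4\}$. For $\phi\in W_0^{1,2}(\Omega)$, \eqref{poincare} gives
\[
m(M\setminus\Omega)\int\phi^2dm\le{\rm Var}_m(\phi)\le2\int|\nabla\phi|^2dm.
\]
By Lemma \ref{almost}, this is a uniform Poincar\'e inequality. Let $U\in\zeta(u)+W_0^{1,2}(\Omega)$ solve $\Delta_fU=0$. It is bounded by the maximum principle. The function
\[
\Delta_f\zeta(u)=\zeta'(u)\,u\,\big(\tfrac12|\nabla u|^2-\tfrac12-\epsilon\big)
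\]
tends to $0$ in $L^2(\Omega,m)$. Hence $U-\zeta(u)\to0$ in $W^{1,2}(\Omega,m)$.

By \eqref{comm}, $\Delta_f\,dU=\frac12dU$. So $\Delta_fa^2=2|\nabla^2U|^2+a^2$ and, by \eqref{kato},
\begin{align}\label{bochnera}
\Delta_fa\ge\tfrac12a+a|\nabla\n|^2.
\end{align}
Lemma \ref{local}(3) bounds $a$ on $D_{T+3}$. Testing the equation for $a^2$ with a cutoff completes the proof of (1). Part (2) follows from the convergence of $U-\zeta(u)$ and from $\zeta''(s)=\frac s2\zeta'(s)$.

We have $a\simeq e^{u^2/4}$ and $\Delta_fe^{u^2/4}\simeq\frac12e^{u^2/4}$ on $D_{T+3}$. So for a cutoff $\chi=\chi(f)\ge0$ supported in $D_{T+3}$, \eqref{bochnera} gives
\[
\int\chi a|\nabla\n|^2dm\le\int a\big(\Delta_f\chi-\tfrac12\chi\big)dm=\int\chi\big(\Delta_f-\tfrac12\big)e^{u^2/4}dm+o(1)=o(1).
\]
This proves (3).

For $e\perp\n$ we have $\nabla^2U(\cdot,e)=a\langle\nabla_\cdot\n,e\rangle$. The remaining component is
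\[
\nabla^2U(\n,\n)=\Delta U-a\,\dv\,\n=a\big(\langle\nabla f,\n\rangle-\dv\,\n\big).
\]
This proves (4).
\end{proof}

\section{gauss--bonnet formula on the fibers}

Fix $T$ and let $U$ be given by Lemma \ref{harmonic}. If $z=(s,t)$, with $t<T$, is a regular value of $(U,f)$, then
\[
\Sigma_z:=\{U=s,\ f=t\}
\]
is a closed orientable surface, possibly empty. Let $S(z)$ be the number of its components that are spheres, and put
\[
\mathcal S_T:=\frac1{\mu(M)}\int_{\{t<T\}}S(z)\,dz.
\]
The goal of this section is the following statement.

\begin{proposition}\label{GB}
If $\mathcal S_T\to0$ for every $T$, then $\liminf_{i\to\infty}\min f_i\ge\frac32$.
\end{proposition}

We first compute the Gauss curvature $K$ of the fibers. Set
\[
\omega=dU\wedge df,\qquad X=\nabla f-\langle\nabla f,\n\rangle\n,\qquad J=|\omega|=a|X|.
\]
On $\{J>0\}$, the vectors $\n$ and $\nu=X/|X|$ form an orthonormal frame of the normal bundle of the fibers. There we define
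\[
H=\dv_\Sigma\,\nu,\qquad Y=H-|X|.
\]
Expressions containing $\nu$, $Y$ or $K$ are extended by zero to $\{J=0\}$. All error terms will be bounded by
\[
\E:=a|\nabla\n|\big(1+|\nabla\n|+|\nabla^2f|\big)+|\Ric(\n)|.
\]
By \eqref{ricci}, Lemma \ref{almost}, Lemma \ref{harmonic} and the Cauchy--Schwarz inequality,
\begin{align}\label{errors}
\E\simeq0,\qquad X\simeq\nabla v,\qquad R+|X|^2\simeq v\qquad\text{on }D_T.
\end{align}

\begin{lemma}\label{pointwise}
On $\{J>0\}\cap D_T$,
\begin{gather}
\Big|J\,\nabla^2f(\nu,\nu)-J\big(\tfrac32-R-|X|^2-|X|Y\big)\Big|\le C\E,\label{fnunu}\\
2KJ\ge J\big(Y^2+2-R-|X|^2\big)-\Delta_fJ+2J\sec(\n,\nu)-C\E.\label{Kineq}
\end{gather}
Moreover, $KJ$ is integrable on $D_T$.
\end{lemma}

\begin{proof}
The trace of $\nabla^2f$ along a fiber is $|X|H+\langle\nabla f,\n\rangle\dv_\Sigma\n$. Also $\Delta f=2-R$ and $\nabla^2f(\n,\n)=\frac12-\Ric(\n,\n)$. Hence
\begin{align}\label{trace}
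\nabla^2f(\nu,\nu)=\tfrac32-R-|X|H+\Ric(\n,\n)-\langle\nabla f,\n\rangle\dv_\Sigma\n,
\end{align}
which gives \eqref{fnunu}.

Since $\Delta_f\,dU=\frac12dU$ and $\Delta_f\,df=-\frac12df$, we have
\begin{align}\label{omega}
\Delta_f\omega=2\sum_k\nabla_kdU\wedge\nabla_kdf.
\end{align}
Let $\xi=\omega/J=\n\wedge\nu$. Writing subscripts for components of Hessians,
\[
\langle\Delta_f\omega,\xi\rangle=2\sum_k\big(U_{k\n}f_{k\nu}-U_{k\nu}f_{k\n}\big).
\]
Every component of $\nabla^2U$ other than $U_{\n\n}$ is bounded by $a|\nabla\n|$. The component $U_{\n\n}$ appears only with the factor $f_{\n\nu}=-\Ric(\n,\nu)$. By Lemma \ref{harmonic}(4), it follows that $|\langle\Delta_f\omega,\xi\rangle|\le C\E$.

Let $\rm II$ be the second fundamental form of the fibers. The derivatives of $\xi$ in tangential directions give $|\nabla\xi|^2\ge|{\rm II}|^2$. So \eqref{kato} shows that $J|{\rm II}|^2$ is integrable and that
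\begin{align}\label{II}
J|{\rm II}|^2\le\Delta_fJ+C\E.
\end{align}
The Gauss equation is
\[
2K=R-2\Ric(\n,\n)-2\Ric(\nu,\nu)+2\sec(\n,\nu)+|{\rm tr}\,{\rm II}|^2-|{\rm II}|^2.
\]
In particular $KJ$ is integrable. We have $|{\rm tr}\,{\rm II}|^2\ge H^2$. By \eqref{soliton} and \eqref{trace}, up to an error bounded by $C\E$,
\[
J\big(H^2+R-2\Ric(\nu,\nu)\big)=J\big(H^2+2-R-2|X|H\big)=J\big(Y^2+2-R-|X|^2\big).
\]
Together with \eqref{II}, this proves \eqref{Kineq}.
\end{proof}

We have no bound for the sectional curvature in \eqref{Kineq}. However, that term is a divergence up to a small error.

\begin{lemma}\label{sectional}
Let $\psi=\psi_i$ be smooth functions supported in $D_T$, with $\psi$ and $\nabla\psi$ bounded. Then $\int\psi J\sec(\n,\nu)\,dm\to0$.
\end{lemma}

\begin{proof}
Put $\Theta=X\otimes X/|X|$, with $\Theta=0$ where $X=0$. This is a Lipschitz function of $X$. So $\Theta$ is locally Lipschitz on $\{a>0\}$, and there
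\[
|\Theta|\le C,\qquad|\nabla\Theta|\le C|\nabla X|\le C(|\nabla^2f|+|\nabla\n|).
\]
By the Ricci identity,
\[
J\sec(\n,\nu)=\Theta^{lj}\,\nabla^kU\,(\nabla_l\nabla_k-\nabla_k\nabla_l)\n_j.
\]
On $\{a>0\}$ define the vector field
\[
V^l=\Theta^{lj}\,\nabla^kU\,\nabla_k\n_j-\nabla^lU\,\Theta^{kj}\,\nabla_k\n_j.
\]
The terms of $\dv V$ that contain $\nabla^2\n$ add up to $J\sec(\n,\nu)$. The other terms are bounded by $C|\nabla\n|(a|\nabla\Theta|+|\nabla^2U|)$. By Lemma \ref{harmonic}(4),
\[
|\dv V-J\sec(\n,\nu)|\le C\E,\qquad|V|\le Ca|\nabla\n|\le C\E.
\]
We integrate by parts against $\psi\,\theta(a/s)\,dm$, where $\theta$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The term containing $\theta'$ is at most
\[
C\int_{\{s<a<2s\}\cap D_T}|\nabla\n||\nabla a|\,dm\le C\int_{\{0<a<2s\}\cap D_T}\E\,dm.
\]
For fixed $i$ this tends to $0$ as $s\to0$. Hence $|\int\psi J\sec(\n,\nu)\,dm|\le C\int_{D_T}\E\,dm$, which tends to $0$ by \eqref{errors}.
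\end{proof}

\begin{proof}[Proof of Proposition \ref{GB}]
Let $\alpha,b\in C_c^\infty(\R)$ with $0\le\alpha\le1$, and put
\[
\beta=b^2,\qquad\beta_1=\beta-\beta'=b(b-2b').
\]
When no argument is shown, $\alpha$ is evaluated at $u$, and $b,\beta,\beta_1$ and their derivatives are evaluated at $v$. We write $\dv_f=\dv-\langle\nabla f,\cdot\rangle$.

\textbf{Step A: the integrated inequality.} Choose $T$ so large that $\alpha(s)b(t-\frac14s^2)=0$ for $t\ge T-1$. Put
\[
\bar v=f-\tfrac14\bar u^2,\qquad\bar w=|\nabla\bar u||X|=e^{-\bar u^2/4}J,\qquad\psi=e^{-\bar u^2/4}\alpha(\bar u)\beta(\bar v).
\]
By Lemma \ref{harmonic}(2) and \eqref{errors}, we have $\bar v\simeq v$, $\nabla\bar v\simeq\nabla v$, $\Delta_f\bar v\simeq\frac32-v$ and $\bar w\simeq w$. All these quantities are bounded on $D_T$.

The function $\psi e^{-f}$ is nonnegative, bounded and constant on each fiber. The Gauss--Bonnet formula gives $\int_{\Sigma_z}K\le4\pi S(z)$. By Sard's theorem and the coarea formula,
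\[
\int\psi KJ\,dm\le C\mathcal S_T\to0.
\]
We multiply \eqref{Kineq} by $\psi$ and integrate. Using Lemma \ref{sectional} and the statement after \eqref{kato}, we get
\begin{align}\label{A1}
\int\big(\psi JY^2+\psi J(2-v)-J\Delta_f\psi\big)dm\le o(1).
\end{align}
Let $\vartheta(s)=\alpha'(s)-s\alpha(s)$. A direct computation gives
\[
e^{s^2/4}\Big(\frac{d^2}{ds^2}-\frac s2\frac d{ds}\Big)\big(e^{-s^2/4}\alpha(s)\big)=\frac12\alpha(s)+\vartheta'(s)-\frac s2\vartheta(s).
\]
Since $\langle\nabla\bar u,\nabla\bar v\rangle\simeq0$, it follows that
\[
J\Delta_f\psi\simeq w\beta\Big(\frac12\alpha+\vartheta'(u)-\frac u2\vartheta(u)\Big)+w\alpha\Big(\beta''w^2+\beta'\big(\tfrac32-v\big)\Big).
\]
We have $|\langle\nabla w,\nabla u\rangle|\le|\nabla^2v(\nabla u)|$. So by Lemma \ref{almost},
\[
w\beta\Big(\vartheta'(u)-\frac u2\vartheta(u)\Big)\simeq\dv_f\big(\vartheta(u)\,\beta\,w\,\nabla u\big),
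\]
and the right side has integral zero. Thus \eqref{A1} becomes
\begin{align}\label{A2}
\int\alpha(\bar u)\beta(\bar v)\,\bar wY^2dm+\int\alpha\Big(\beta_1w\big(\tfrac32-v\big)-\beta''w^3\Big)dm\le o(1).
\end{align}

\textbf{Step B: completing the square.} The integral of $\dv_f(\alpha\beta_1w\nabla v)$ is zero. By Lemma \ref{almost}, this gives
\[
\int\alpha\Big(\beta_1w\big(\tfrac32-v\big)+\beta_1'w^3+\beta_1\frac{\nabla^2v(\nabla v,\nabla v)}w\Big)dm=o(1).
\]
Recall that $Z\mapsto Z\otimes Z/|Z|$ is Lipschitz and that $\nabla^2f$ is bounded in $L^2(m)$. By Lemma \ref{almost}, \eqref{errors} and \eqref{fnunu},
\[
\frac{\nabla^2v(\nabla v,\nabla v)}w\simeq\frac{\nabla^2f(X,X)}{|X|}\simeq\bar w\,\nabla^2f(\nu,\nu)\simeq w\big(\tfrac32-v\big)-\bar w|X|Y.
\]
In particular, $\bar w|X|Y$ is the sum of a function that is bounded in $L^2$ and a function that tends to $0$ in $L^1$. So its coefficient $\alpha\beta_1$ may be replaced by $\alpha(\bar u)\beta_1(\bar v)$, and we obtain
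\[
\int\alpha\beta_1w\big(\tfrac32-v\big)dm=\frac12\int\alpha(\bar u)\beta_1(\bar v)\,\bar w|X|Y\,dm-\frac12\int\alpha\beta_1'w^3dm+o(1).
\]
We insert this into \eqref{A2} and use the pointwise inequality
\[
\beta(\bar v)Y^2+\tfrac12\beta_1(\bar v)|X|Y\ge-\tfrac1{16}\big(b(\bar v)-2b'(\bar v)\big)^2|X|^2.
\]
Since $\bar w|X|^2\simeq w^3$, the result is
\begin{align}\label{B1}
\limsup_{i\to\infty}\int\alpha(u)\,Q(v)\,w^3dm\le0,\qquad Q:=-\frac{\beta'+\beta''}2-\frac{(b-2b')^2}{16}.
\end{align}
This inequality no longer involves $U$ or $T$.

\textbf{Step C: choice of the weight.} On an interval where $\beta(t)=e^{-t/3}h(t)$ with $h>0$, one computes
\[
Q=e^{-t/3}\Big(-\frac{h''}2-\frac{h'^2}{16h}\Big).
\]
For $h=(2+t)^{1/2}$ this equals $\frac7{64}e^{-t/3}(2+t)^{-3/2}$, which is positive.

Given $L\ge2$, take $b(t)=\theta(t)e^{-t/6}(2+t)^{1/4}$. Here $\theta$ equals $1$ on $[-\frac12,L]$, is supported in $(-1,L+1)$, and has $C^2$ norm bounded independently of $L$. Then $Q>0$ on $[-\frac12,L]$, and $|Q|\le CL^{1/2}e^{-L/3}$ on $[L,L+1]$.

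Recall that $R+w^2\simeq v$ and $R\ge0$. So the set $\{v\le-\frac12\}$ contributes $o(1)$ to \eqref{B1}, and the integral of $\alpha w^3$ over $\{L\le v\le L+1\}$ is at most $(L+1)^{3/2}+o(1)$. Therefore
\[
\limsup_{i\to\infty}\int_{\{v\le2\}}\alpha(u)\,w^3dm\le CL^2e^{-L/3},
\]
with $C$ independent of $L$. Letting $L\to\infty$, we conclude that
\begin{align}\label{C1}
\int_{\{v\le2\}}\alpha(u)\,w^3dm\to0.
\end{align}

Now fix $t_0<\frac32$. On $D_{t_0}$, the function $u$ is bounded and $-C\le v\le t_0$. So we can choose $\alpha$, and a nonnegative $G\in C_c^\infty((-\infty,\frac32))$, such that $\alpha(u)G(v)=1$ on $D_{t_0}$ for all $i$. By Lemma \ref{almost} and \eqref{C1},
\begin{align*}
\big(\tfrac32-t_0\big)m(D_{t_0})&\le\int\alpha(u)G(v)\big(\tfrac32-v\big)dm=\int\alpha(u)G(v)\,\Delta_fv\,dm+o(1)\\
&=-\int\alpha(u)G'(v)\,w^2dm+o(1)=o(1).
\end{align*}
If $\liminf\min f_i<t_0$, then along a subsequence $D_{t_0}$ contains a ball of fixed radius, because $|\nabla f|^2\le f$. This contradicts Lemma \ref{local}(1). As $t_0<\frac32$ was arbitrary, the proposition follows.
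\end{proof}

\section{estimate of spherical fibers}

We now show that the hypothesis of Proposition \ref{GB} holds for every collapsing sequence.

\begin{proposition}\label{spheres}
If $\mu_i(M_i)\to0$, then $\mathcal S_T\to0$ for every $T$.
\end{proposition}

We start with a Euclidean estimate of the type studied by Yomdin \cite{Yom85}, and include its proof. Let $\B_r\subset\R^4$ be the ball of radius $r$ about the origin. For a map $F=(F_1,F_2)$ put $J_F=|dF_1\wedge dF_2|$. Integrals of counting functions are understood as upper integrals.

\begin{lemma}\label{yomdin}
Let $F:\B_2\to\R^2$ be smooth, with $\|F\|_{C^{100}}\le L$, and let $\sigma>0$. Let $N_\sigma(z)$ be the number of components of $F^{-1}(z)$ that meet $\B_1\cap\{0<J_F\le\sigma\}$. Then
\[
\int_{\R^2}N_\sigma(z)\,dz\le C(L)\,\sigma^{1/2}.
\]
\end{lemma}

\begin{proof}
We use two standard facts about semialgebraic subsets of $\R^4$ of bounded complexity \cite{YC04}. Such a set has a bounded number of components. If it has dimension at most two and lies in a cube of side $d$, then its area is at most $Cd^2$.

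Let $t\in2^{\mathbb Z}$ with $t\le\min\{2\sigma,2\sup J_F\}$. We count the components that meet $\B_1\cap\{t/2<J_F\le t\}$. Cover $\B_1$ by $Cd^{-4}$ closed cubes $Q$ of side $d=ct^{1/10}$, where $c=c(L)$ is small. Let $P$ be the Taylor polynomial of $F$ of degree $99$ at the center of $Q$. Then
\[
\|F-P\|_{C^1(3Q)}\le Cd^{99}\le c't^9,
\]
where $c'$ can be made as small as we wish by decreasing $c$.

For $0\le\theta\le1$ put $F_\theta=(1-\theta)F+\theta P$. On $3Q\cap\{J_F>t/8\}$ consider the time-dependent vector field
\begin{align}\label{newton}
dF_\theta^*\,(dF_\theta\,dF_\theta^*)^{-1}(F-P).
\end{align}
It has length at most $Cc't^8$, and $F_\theta$ is constant along its flow lines. As $J_F$ is Lipschitz, the flow lines that start in $2Q\cap\{J_F\ge t/4\}$ at $\theta=0$ or at $\theta=1$ exist on all of $[0,1]$.

The forward flow maps $Q\cap\{t/2<J_F\le t\}$ into the compact semialgebraic set
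\[
\mathcal Z=2Q\cap\{t/3\le J_P\le2t\}.
\]
The backward flow is continuous on $\mathcal Z$ and maps $\mathcal Z\cap P^{-1}(z)$ into $F^{-1}(z)$. Hence the number of components of $F^{-1}(z)$ that meet $Q\cap\{t/2<J_F\le t\}$ is at most the number of components of $\mathcal Z\cap P^{-1}(z)$. This is at most $C\,1_{P(\mathcal Z)}(z)$.

Let $\mathcal Z'$ consist of the lexicographically least points of the fibers of $P|_{\mathcal Z}$. It is semialgebraic of bounded complexity, and $P$ maps it bijectively onto $P(\mathcal Z)$. So it has dimension at most two and area at most $Cd^2$. By the area formula, $P(\mathcal Z)$ has area at most $Ctd^2$.

Summing over the cubes gives $Ctd^{-2}=Ct^{4/5}$. Summing over $t$ gives $C\min\{\sigma,1\}^{4/5}\le C\sigma^{1/2}$.
\end{proof}

For the rest of this section we assume $\mu_i(M_i)\to0$, and we fix $T$ and a small number $\kappa>0$. \emph{Constants denoted by $C$ do not depend on $\kappa$}; those that do are written $C(\kappa)$. The index $i$ is taken large, depending on $\kappa$. Integrals over balls are taken with respect to $\Vol$, which is comparable to $\mu$ on $D_{T+2}$.

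\subsection*{A covering at the volume scale}
For $x,y\in D_T$ define
\begin{align*}
\ell(y)&=\min\{r>0:\Vol(B_r(y))\le\kappa r^4\},\\
\rho(x)&=\inf_{y\in D_T}\Big(\ell(y)+\frac{d(x,y)}{100}\Big).
\end{align*}
The function $\rho$ is positive and $\frac1{100}$-Lipschitz. Also $\rho\le\ell\le(C\mu(M)/\kappa)^{1/4}$, so $\rho\to0$ uniformly. We claim that
\begin{align}\label{volscale}
\kappa\rho(x)^4\le\Vol(B_{\rho(x)}(x))\le C\kappa\rho(x)^4.
\end{align}
The first inequality holds because $\rho\le\ell$. For the second, choose $y$ with $\ell(y)+d(x,y)/100\le2\rho(x)$. Then $B_{\rho(x)}(x)\subset B_{201\rho(x)}(y)$, and Lemma \ref{local}(1) compares this ball with $B_{\ell(y)}(y)$.

Take a maximal disjoint family of balls $B_{\rho(x_j)/3}(x_j)$ with $x_j\in D_T$. Put $\rho_j=\rho(x_j)$ and $B_j=B_{\rho_j}(x_j)$. The balls $B_j$ cover $D_T$. The concentric balls $10B_j$ lie in $D_{T+1}$, and by Lemma \ref{local}(1) each point belongs to at most $C$ of them.

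Let $z$ be a regular value and let $y\in\Sigma_z\cap B_j$. Denote by $O_{y,j}$ the component of $\Sigma_z\cap B_{\rho_j/10}(y)$ that contains $y$. We say that $y$ is \emph{$j$-thin} if $O_{y,j}$ contains a loop that is not contractible in $8B_j$. Let $N_j(z)$ be the number of components of $\Sigma_z$ that contain a point of $B_j$ which is not $j$-thin.

\begin{lemma}\label{disc}
We have $S(z)\le\sum_jN_j(z)$.
\end{lemma}

\begin{proof}
Suppose that a spherical component $\Sigma$ is not counted by any $N_j$. Cover $\Sigma$ by finitely many sets $O_{y,j}$. The fundamental group of a surface is generated by loops freely homotopic to simple closed curves. So each of these sets contains a smooth simple closed curve that is not contractible in the corresponding ball $8B_j$. Among the discs in $\Sigma$ bounded by these finitely many curves, choose a disc $\mathcal D$ that is minimal under inclusion. Say $\partial\mathcal D\subset O_{y,j}\subset1.1B_j$.

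The disc $\mathcal D$ is not contained in $8B_j$. So it contains a point $y'$ with $d(y',x_j)=5\rho_j$. Let $O_{y'',k}$ be a set of the finite cover that contains $y'$. Then
\[
\rho_k\le\rho_j+\frac{5\rho_j+1.1\rho_k}{100},
\]
so $\rho_k\le2\rho_j$. Thus the connected set $O_{y'',k}\subset B_{\rho_k/5}(y')$ misses $\partial\mathcal D$, and it lies in the interior of $\mathcal D$. The curve chosen in $O_{y'',k}$ bounds a smaller disc, which is a contradiction.
\end{proof}

By Lemma \ref{harmonic}(3), there are numbers $\eta=\eta_i>0$ such that
\begin{align}\label{eta}
\eta\to0,\qquad\eta^{-1}\int_{D_{T+1}}a|\nabla\n|^2dm\to0.
\end{align}
We call $B_j$ \emph{good} if
\[
\rho_j^2\int_{10B_j}a|\nabla\n|^2<\eta\int_{10B_j}a,
\]
and \emph{bad} otherwise. We estimate $N_j$ separately in the two cases.

\begin{lemma}\label{bad}
If $B_j$ is bad, then $\int N_j\,dz\le C(\kappa)\,\eta^{-1}\int_{10B_j}a|\nabla\n|^2$.
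\end{lemma}

\begin{proof}
We bound the number of all components that meet $B_j$. Put $A=\sup_{2B_j}a$. We may assume $A>0$, since otherwise no regular fiber meets $B_j$. By \eqref{bochnera}, Lemma \ref{local}(3) and \eqref{volscale},
\[
A\le C(\kappa)\rho_j^{-4}\int_{10B_j}a.
\]
Let $r=\min\{r_M,\rho_j\}$. Take a maximal disjoint family of balls $B_{r_l/30}(y_l)$, with $y_l\in B_j$ and $r_l=r(y_l)$. The balls $B_{r_l/10}(y_l)$ cover $B_j$. By Lemma \ref{CN}(1),
\[
\sum_lr_l^2\le C\int_{2B_j}r^{-2}\le C(\kappa)\rho_j^2.
\]
The forms $dU$ and $df$ solve linear elliptic systems, by \eqref{comm}. So in rescaled normal coordinates on $B_{r_l/5}(y_l)$, the map
\[
\Big(\frac{U-U(y_l)}{Ar_l},\ \frac{f-f(y_l)}{r_l}\Big)
\]
is bounded in $C^{100}$. Apply Lemma \ref{yomdin}, with $\sigma$ an upper bound for its Jacobian. It shows that the number of components of $\Sigma_z$ meeting $B_{r_l/10}(y_l)$ has integral at most $CAr_l^2$. Hence
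\[
\int N_j\,dz\le C(\kappa)A\rho_j^2\le C(\kappa)\rho_j^{-2}\int_{10B_j}a.
\]
The lemma follows, since $B_j$ is bad.
\end{proof}

A good ball is almost flat, and short noncontractible loops pass through all of its points.

\begin{lemma}\label{chart}
Let $\kappa$ be small and $i$ large. For every good ball $B_j$ there are a local diffeomorphism $\Phi:\B_9\to10B_j$ and a Killing field $Z$ of $\R^4$ with the following properties, where $A=\fint_{10B_j}a$.
\begin{enumerate}
\item The metric $\tilde g=\rho_j^{-2}\Phi^*g$ and the function $\tilde U=(U\circ\Phi-U(x_j))/(A\rho_j)$ converge in $C^{200}(\B_9)$, uniformly in $j$ as $i\to\infty$, to the Euclidean metric and to the first coordinate.
\item $B_j\subset\Phi(\B_2)$, and every point has at most $C/\kappa$ preimages under $\Phi$.
\item $|Z|+|\nabla Z|\le C\kappa^{1/10}$ on $\B_9$. For $y\in\B_2$, the curve $s\mapsto\Phi(\exp(sZ)y)$, $-1\le s\le2$, has period $1$, and the resulting loop is not contractible in $8B_j$.
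\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to show that every sequence of good balls, with $i\to\infty$, has a subsequence along which these statements hold. Rescale the balls to radius one, and normalize $U$ as in (1), so that $\fint_{10B_j}a=1$. By \eqref{volscale} and Lemma \ref{CN}(2), a subsequence of the rescaled manifolds converges to a complete Ricci-flat orbifold $(M_\infty,x_\infty)$.

By Lemma \ref{harmonic}(4) and the definition of a good ball, in the rescaled metric
\[
\fint_{10B_j}|\nabla\sqrt a|^2\le C(\eta+\rho_j^2)\to0.
\]
By Lemma \ref{local}(2), $\sqrt a\to1$ in $L^2(10B_j)$. By Lemma \ref{local}(3) and elliptic regularity, the normalized functions subconverge smoothly on the regular part of $B_{10}(x_\infty)$. The limit $U_\infty$ is harmonic and satisfies $|\nabla U_\infty|=1$. The Bochner formula shows that $\nabla U_\infty$ is parallel.

Therefore $B_{10}(x_\infty)$ contains no singular point. It is locally the product of a line with a Ricci-flat three-manifold, so it is flat. By analyticity, $M_\infty$ is flat. Being complete, it is a quotient $\R^4/\Gamma$ by a discrete group of isometries \cite[Chapter 13]{Th80}.

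Let $\pi:\R^4\to M_\infty$ be the projection. We choose coordinates so that $\pi(0)=x_\infty$ and $U_\infty\circ\pi$ is the first coordinate on $\B_{10}$. Let $\Phi_i:B_{9.5}(x_\infty)\to M_i$ be the embeddings that realize the smooth convergence, and put $\Phi=\Phi_i\circ\pi$. Then (1) holds and $B_j\subset\Phi(\B_2)$. Moreover,
\[
\kappa\le\Vol(B_1(x_\infty))\le C\kappa.
\]

Suppose that a point has $k$ preimages in $\B_9$. Intersect the Dirichlet domain of each preimage with the ball of radius $10$ about that preimage. This gives $k$ disjoint subsets of $\B_{19}$, each of volume at least $\Vol(B_1(x_\infty))\ge\kappa$. So $k\le C/\kappa$, which proves (2).

On the other hand, $\pi$ maps $\B_1$ onto a set of volume at most $C\kappa$. So some point has at least $(C\kappa)^{-1}$ preimages in $\B_1$. Hence at least $(C\kappa)^{-1}$ elements of $\Gamma$ move the origin by at most $2$. They lie in a fixed compact subset of the ten-dimensional group ${\rm Isom}(\R^4)$. So two of them, $\gamma_1\ne\gamma_2$, are at distance at most $C\kappa^{1/10}$. For small $\kappa$ we can write $\gamma_1^{-1}\gamma_2=\exp Z$, where $Z$ satisfies the bound in (3).

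The map $\pi$ is a covering over $B_{10}(x_\infty)$, and $\Gamma$ acts freely on the preimage of this ball. So the loop $\pi(\exp(sZ)y)$, $0\le s\le1$, is not contractible in $B_{10}(x_\infty)$. The image of $\Phi_i$ contains $8B_j$, and (3) follows.
\end{proof}

Put $\mathcal G=|\nabla^2U|^2+|\nabla^2f|^2$. By \eqref{omega} and \eqref{kato}, $\Delta_fJ\ge-\mathcal G$ in the sense of distributions. So the Radon measure
\[
\Lambda:=(\Delta_fJ+2\mathcal G)\,d\Vol
\]
dominates both $\mathcal G\,d\Vol$ and the total variation of $\Delta_fJ\,d\Vol$. Testing with a cutoff supported in $D_{T+2}$, and using \eqref{ricci} and Lemma \ref{harmonic}(1), we get
\begin{align}\label{mass}
\Lambda(D_{T+1})\le C\mu(M).
\end{align}
This bound is not $o(\mu(M))$. The required smallness comes from the factor $\kappa$ in the next lemma.

\begin{lemma}\label{good}
Let $\kappa$ be small and $i$ large. If $B_j$ is good, then $\int N_j\,dz\le C\kappa\,\Lambda(10B_j)$.
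\end{lemma}

\begin{proof}
Write $\rho=\rho_j$. We pull everything back to $\B_9$ by the map $\Phi$ of Lemma \ref{chart}. The form $\tilde\omega=\rho^{-2}\Phi^*\omega$ has norm $J$ with respect to $\tilde g$. Put
\[
E=\rho^{-2}(\Phi^*\Lambda)(\B_8),\qquad W=E+\int_{\B_6}J\,d\Vol_{\tilde g}.
\]
We may assume $W>0$, since otherwise no regular fiber meets $B_j$. By Lemma \ref{chart}(2),
\begin{align}\label{Ebound}
E\le C\kappa^{-1}\rho^{-2}\Lambda(10B_j).
\end{align}

\textbf{Step A: normalization of the map.} By \eqref{comm}, $\nabla^2U$ and $\nabla^2f$ solve homogeneous linear elliptic systems. With respect to $\tilde g$, the coefficients of these systems are bounded in $C^{150}$, independently of $\kappa$. Also $\rho^2\int_{\B_8}\mathcal G\,d\Vol_{\tilde g}\le E$. So the right side of \eqref{omega}, written as an equation for $\tilde\omega$ in the metric $\tilde g$, is bounded by $CE$ in $C^{101}(\B_7)$. Interior estimates give
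\begin{align}\label{omegabound}
\|\tilde\omega\|_{C^{101}(\B_5)}\le CW.
\end{align}
Define the function $h$ by requiring $f=h(\tilde U)$ on the first coordinate axis, and put
\[
F=\Big(\tilde U,\ \frac{A\,(f-h(\tilde U))}{\rho W}\Big).
\]
Then $dF_1\wedge dF_2=\tilde\omega/W$. Use the coordinates $(\tilde U,y_2,y_3,y_4)$. The derivatives of $F_2$ with respect to $y_2,y_3,y_4$ are components of $\tilde\omega/W$, and $F_2$ vanishes on the axis. So \eqref{omegabound} gives
\[
\|F\|_{C^{100}(\B_4)}\le C.
\]
The maps $F$ and $(U,f)$ have the same fibers. Their values are related by a change of variables under which $dz$ is $\rho^2W$ times the Lebesgue measure on the target of $F$.

\textbf{Step B: points where the Jacobian is not very small are thin.} Suppose that $y\in\B_2$, $\Phi(y)\in\Sigma_z\cap B_j$ and $J(y)>\kappa^4W$. We show that $\Phi(y)$ is $j$-thin.

Let $c(s)=\exp(sZ)y$. Its $k$-th derivative is bounded by $C\kappa^{k/10}$ for $1\le k\le100$. The functions $F\circ c$ and $(J/W)^2\circ c$ have period $1$, and their derivatives of order $100$ are bounded by $C\kappa^{10}$. Every derivative of a real periodic function has a zero. So these functions have oscillation at most $C\kappa^{10}$. For small $\kappa$ we conclude that
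\[
|F(c(s))-F(y)|\le C\kappa^{10},\qquad J(c(s))\ge\tfrac12\kappa^4W\qquad(0\le s\le1).
\]
As in \eqref{newton}, move each point $c(s)$ for unit time along the vector field
\[
dF^*\,(dF\,dF^*)^{-1}\big(F(y)-F(c(s))\big).
\]
This field has length at most $C\kappa^6$ on $\{J\ge\frac14\kappa^4W\}$. Since $J/W$ is $C$-Lipschitz, the flow line stays in that set, and it ends on $F^{-1}(F(y))$. The points $c(0)$ and $c(1)$ do not move.

We have deformed $c|_{[0,1]}$, with fixed endpoints and within distance $C\kappa^{1/10}$ of $y$, to a path in the fiber. For small $\kappa$, the image of this path under $\Phi$ is a loop in $O_{\Phi(y),j}$. By Lemma \ref{chart}(3), it is not contractible in $8B_j$. So $\Phi(y)$ is $j$-thin.

Consequently, every component counted by $N_j$ contains the image of a point of $\B_2\cap\{J\le\kappa^4W\}$. We apply Lemma \ref{yomdin} on $\B_4$, with $\sigma=C\kappa^4$, and obtain
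\begin{align}\label{count}
\int N_j\,dz\le C\kappa^2\rho^2W.
\end{align}

\textbf{Step C: a point where the Jacobian is small forces $W\le CE$.} By Step B, either $N_j\equiv0$, or there is $y\in\B_2$ with $J(y)\le\kappa^4W$. Assume the latter. On $\B_7$ write $J=J_0+J_1$, where $\Delta_fJ_0=0$ and $J_1$ vanishes on the boundary. In the metric $\tilde g$, the measure $\Delta_fJ_1$ has total variation at most $E$. So $\|J_1\|_{L^1(\B_7)}\le CE$. The function $J_0$ is nonnegative. By the Harnack inequality and \eqref{omegabound}, for $0<s<1$,
\begin{align*}
W&\le C\fint_{y+\B_s}J_0+CE\le C\fint_{y+\B_s}J+Cs^{-4}E\\
&\le C(\kappa^4+s)W+Cs^{-4}E.
\end{align*}
Fix $s$ small, independently of $\kappa$. For small $\kappa$ we get $W\le CE$. The lemma now follows from \eqref{count} and \eqref{Ebound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spheres}]
We add the estimates of Lemma \ref{bad} and Lemma \ref{good} over $j$. By Lemma \ref{disc}, the bounded overlap of the balls $10B_j$, and \eqref{mass},
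\[
\mathcal S_T\le C\kappa+C(\kappa)\,\eta^{-1}\int_{D_{T+1}}a|\nabla\n|^2dm
\]
for all large $i$. By \eqref{eta}, $\limsup_{i\to\infty}\mathcal S_T\le C\kappa$. Neither $\mathcal S_T$ nor $C$ depends on $\kappa$, so we may let $\kappa\to0$.
\end{proof}

\section{proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that no such $\delta$ exists. Then there are solitons $M_i$ and eigenfunctions $u_i$ satisfying \eqref{sequence}. Eigenfunctions lift to the orientation cover, so we may assume that $M_i$ is oriented. By Proposition \ref{virial},
\begin{align}\label{minf}
\limsup_{i\to\infty}\min f_i\le1.
\end{align}
After passing to a subsequence, we are in one of two cases.

\textbf{Case 1: $\mu_i(M_i)\to0$.} Propositions \ref{spheres} and \ref{GB} give $\liminf\min f_i\ge\frac32$. This contradicts \eqref{minf}.

\textbf{Case 2: $\inf_i\mu_i(M_i)>0$.} This case is covered by \cite[Corollary 5.8]{LZ23}. We give a short proof from Proposition \ref{virial}, which does not use the rigidity of cylinders.

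By Lemma \ref{global}(1), a subsequence converges to an orbifold soliton $(M_\infty,g_\infty,f_\infty)$. By \eqref{hess}, Lemma \ref{almost} and elliptic regularity, $u_i$ subconverges smoothly on the regular part to a function $u_\infty$ with
\[
|\nabla u_\infty|=1,\qquad\nabla^2u_\infty=0,\qquad\langle\nabla f_\infty,\nabla u_\infty\rangle=\tfrac12u_\infty.
\]
So $M_\infty$ has no singular points, the convergence is smooth, and $M_\infty=N\times\R$ for a three-dimensional soliton $N$. By \eqref{minf}, $\min f_\infty\le1$. We go through the list in Lemma \ref{global}(3).

If $N$ is a quotient of $\Sp^3$, then $f_\infty\ge R=\frac32$, which is impossible.

If $N=\R^3$, then $\liminf\mu_i(M_i)\ge(4\pi)^2$. By Lemma \ref{global}(2), $M_i$ is Gaussian for large $i$. Its spectrum then lies in $\frac12\mathbb Z$, which contradicts $0<\epsilon_i<\frac12$.

If $N$ is a quotient of $\Sp^2\times\R$, then $f_\infty$ lifts to the function $1+\frac14|x|^2$ on $\Sp^2\times\R^2$. So $\min f_i\to1$, and the set $\{f_\infty=1\}$ has measure zero. Consider the probability measures
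\[
d\hat m_i=\epsilon_i^{-1}|\nabla^2u_i|^2dm_i.
\]
By \eqref{virialineq}, $\int(f_i-\min f_i)\,d\hat m_i\to0$. Hence $\hat m_i(D_{1+s})\to1$ for every $s>0$. On the other hand, by \eqref{comm},
\[
(\Delta_{f_i}+2\Rm)\nabla^2u_i=\big(\tfrac12-\epsilon_i\big)\nabla^2u_i.
\]
As the convergence is smooth, interior estimates give $\epsilon_i^{-1}|\nabla^2u_i|^2\le C$ on $D_2$. Therefore, for $0<s<1$,
\[
1=\lim_{i\to\infty}\hat m_i(D_{1+s})\le C\,\Vol(\{f_\infty\le1+s\}).
\]
The right side tends to $0$ as $s\to0$, which is a contradiction.

This proves the gap. The last statement of the theorem follows because $\lambda_1=\frac12$ implies that the soliton splits off a line \cite{CZ17}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
If $\lambda_k\le\frac12+\delta$, then $\lambda_1=\dots=\lambda_k=\frac12$ by Theorem \ref{main}. By \cite{CZ17}, $M=N\times\R^k$, where $N$ is a complete soliton of dimension $4-k$. For $k=1$ we use Lemma \ref{global}(3). For $k=2$, $N$ is $\R^2$, $\Sp^2$ or $\mathbb{RP}^2$, by the classification in dimension two. For $k=3$, $N$ is the one-dimensional Gaussian soliton.
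\end{proof}

\begin{proof}[Proof of Theorem \ref{mGH}]
By \eqref{growth} and $\int f_i\,dm_i=2$, no mass escapes to infinity. So the limit measure is a probability measure. Realize the convergence in a common metric space.

Let $s_L$ be the coordinate of the Gaussian line, truncated at $\pm L$. Extend it to a bounded $1$-Lipschitz function on the common space, and let $\phi_i$ be its restriction to $M_i$. Then $\int|\nabla\phi_i|^2dm_i\le1$ and ${\rm Var}_{m_i}(\phi_i)\to{\rm Var}(s_L)$. Hence
\[
\limsup_{i\to\infty}\lambda_1(M_i)\le\frac1{{\rm Var}(s_L)}.
\]
The right side tends to $\frac12$ as $L\to\infty$. So $\lambda_1(M_i)\le\frac12+\delta$ for large $i$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
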